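\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Assmus--Mattson theorem for metric and cometric schemes\\ by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka extended the Assmus--Mattson theorem to arbitrary codes in association schemes that are both metric and cometric. His proof rests on the structure of the irreducible modules of the Terwilliger algebra and on the displacement and split decompositions. We prove the theorem directly from the definitions, and without its thinness hypothesis. The proof counts the roots of a polynomial, divides one polynomial by another, and solves a Vandermonde system.
\end{abstract}

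\section{Introduction}

\subsection*{The theorem}

Consider a symmetric association scheme on a finite set $X$, with associate matrices $A_0,\dots,A_D$, valencies $k_i$, primitive idempotents $E_0=|X|^{-1}J,E_1,\dots,E_D$, and multiplicities $m_j$. We assume that it is \emph{metric and cometric} in these orderings. This means that
\begin{equation}\label{eq:PQ}
A_i=\sum_{j=0}^D p_i(\theta_j)E_j,\qquad |X|E_j=\sum_{i=0}^D q_j(\theta_i^*)A_i,
\end{equation}
where $p_i,q_i$ are real polynomials of degree $i$ with $p_1(z)=q_1(z)=z$, the $\theta_j$ are distinct reals, and so are the $\theta_i^*$. Then $A_i$ is the distance-$i$ matrix of the graph with adjacency matrix $A_1$. Beyond this we use only the following identity, which comes from computing $\operatorname{tr}(A_iE_j)$ in two ways (see \cite{BI,D73} for these basics):
\begin{equation}\label{eq:sym}
p_i(\theta_j)/k_i=q_j(\theta_i^*)/m_j .
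\end{equation}

Let $V=\mathbb C^X$, with $\ip uv=\sum_y u(y)\overline{v(y)}$. Fix $x\in X$ and let $\hat x$ be its indicator function. Let $E_i^*$ be multiplication by the indicator of the sphere of radius $i$ about $x$. Put
\[
A=A_1=\sum_j\theta_jE_j,\qquad A^*=\sum_i\theta_i^*E_i^* .
\]
(A star never denotes an adjoint.) These matrices generate $M=\operatorname{span}\{E_j\}$ and $M^*=\operatorname{span}\{E_i^*\}$ respectively. Together they generate the \emph{Terwilliger algebra} $T$. For all integers $i,j$ put
\[
B_i=\sum_{h\le i}E_h^*V,\qquad B_j^*=\sum_{h\le j}E_hV,\qquad V_{i,j}=B_i\cap B_j^*,
\]
where $h$ runs in $\{0,\dots,D\}$. Thus $B_i$ consists of the functions supported in the ball of radius $i$ about $x$. Finally, $P=M\hat x$ is the space of functions that are constant on each sphere about $x$.

\begin{thm}\label{thm:main}
Let $\chi\in V$ be neither constant nor a multiple of $\hat x$, and put
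\[
\delta=\min\{i\ne0:E_i^*\chi\ne0\},\qquad \delta^*=\min\{j\ne0:E_j\chi\ne0\}.
\]
Let $1\le t\le D$. Suppose that for each $r\in\{1,\dots,t\}$ at least one of the following holds:
\begin{align}
|\{r\le j\le D-r:E_j\chi\ne0\}|&\le\delta-r,\label{eq:H}\\
|\{r\le i\le D-r:E_i^*\chi\ne0\}|&\le\delta^*-r.\label{eq:Hd}
\end{align}
Then for every $F\in T$ and $1\le i\le t$, the vector $F\chi$ is orthogonal to $V_{i,D-i}\cap P^\perp$ and to $V_{D-i,i}\cap P^\perp$.
\end{thm}

\subsection*{Previous work}

The classical theorem of Assmus and Mattson \cite{AM} finds $t$-designs in linear codes. It has several other proofs and refinements, for example \cite{Bac,CDS,Sim,Tanabe}, and Delsarte \cite{D77} gave a version for cometric schemes. Morales and Tanaka \cite{MT} extended it in a different direction, to block codes over commutative schemes.

Theorem~\ref{thm:main} is Tanaka's ``Version 3'' \cite[Theorem 5.2]{Tan}. It is the result of \cite{Tan} that contains the classical theorem for every field, and it extends that theorem to nonlinear codes. Tanaka assumed in addition that every irreducible $T$-module with displacement zero and endpoint at most $t$ is thin. He reported Terwilliger's observation that this is automatic, and a proof appears in \cite{Nuc}.

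The simplest proof of Theorem~\ref{thm:main} that we know of in the literature is the combination of \cite{Tan} and \cite{Nuc}. It depends on:
\begin{enumerate}
\item the decomposition of $V$ into irreducible $T$-modules, and their basic structure \cite{T92};
\item the equality of diameter and dual diameter for these modules \cite{Pas};
\item Caughman's inequalities for their endpoints \cite{Cau};
\item the displacement decomposition, the split decomposition, and the theorem comparing the two \cite{T05}, followed by \cite[Lemma 5.1]{Tan};
\item thinness in displacement zero, which \cite{Nuc} derives from a criterion for a tridiagonal system to be a Leonard system.
\end{enumerate}
That proof uses items 1--4 even when thinness is assumed.

\subsection*{What is new}

The statement is known; the proof is new. It quotes none of items 1--5 and does not use irreducible modules. It has two ideas.

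First, we do not decompose $V$. We intersect the spaces $V_{i,D-i}$ with the module generated by the code, and examine two extremal vectors in the sum of these intersections. We do not even need to know that this sum is direct. This removes items 1, 2 and 4.

Second, what is needed from items 3 and 5 is a statement about a single vector, Lemma~\ref{lem:key}. We prove it by computing an orthogonal projection as a quotient of two polynomials.

Several ingredients have earlier sources. The inequality in Lemma~\ref{lem:key} is a one-vector form of Caughman's, and is a root count of the kind used for the width of a subset in \cite{BGKM}. That equality in such bounds produces thin modules is the theme of the tight vectors of Go and Terwilliger \cite{GT} and Suzuki \cite{Suz}; see also \cite{Nuc}. The inclusions \eqref{eq:shift} below are the usual raising and lowering relations \cite{ITT,T05}. The closing Vandermonde step is the traditional one, as in \cite{D77,Tan}. All of these are proved below in the form in which they are used.

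\section{Two lemmas}

\emph{Dualizing} a statement means making the exchanges
\[
(A,\,E_j,\,\theta_j,\,m_j,\,M,\,B_i,\,\delta)\ \longleftrightarrow\ (A^*,\,E_j^*,\,\theta_j^*,\,k_j,\,M^*,\,B_i^*,\,\delta^*).
\]
The first lemma puts the metric and cometric properties into a symmetric form.

\begin{lem}\label{lem:basic}
The following statements and their duals hold.
\begin{enumerate}
\item[\rm(a)] $AB_i\subseteq B_{i+1}$.
\item[\rm(b)] If $u\in B_a$ and $v\in B_b$, there is a polynomial $f$ of degree at most $a+b$ such that $\ip{E_ju}{v}=m_jf(\theta_j)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The triangle inequality gives (a), and gives $\ip{A_hu}{v}=0$ for $h>a+b$. Then (b) follows, because by \eqref{eq:PQ} and \eqref{eq:sym}
\[
\ip{E_ju}{v}=m_j\sum_h\frac{\ip{A_hu}{v}}{|X|\,k_h}\,p_h(\theta_j).
\]

For the duals we use the standard fact that pointwise products satisfy
\begin{equation}\label{eq:prod}
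B_a^*\cdot B_b^*\subseteq B_{a+b}^* .
\end{equation}
To prove it we may assume $a+b\le D$. Let $(u_\alpha)$ and $(v_\beta)$ be real orthonormal bases of $E_aV$ and $E_bV$. The entrywise product $E_a\circ E_b$ equals $\sum_{\alpha,\beta}(u_\alpha v_\beta)(u_\alpha v_\beta)^{\mathsf T}$, so its range is spanned by the $u_\alpha v_\beta$. Expanding $q_aq_b$ in $q_0,\dots,q_{a+b}$ shows, by \eqref{eq:PQ}, that $E_a\circ E_b$ is a combination of $E_0,\dots,E_{a+b}$. Hence $E_aV\cdot E_bV\subseteq B^*_{a+b}$, which gives \eqref{eq:prod}.

Since $A^*$ is multiplication by $|X|E_1\hat x\in B_1^*$, the dual of (a) follows. For the dual of (b), let $u\in B_a^*$ and $v\in B_b^*$. The $E_h$ are real, so $w=u\bar v\in B_{a+b}^*$. By \eqref{eq:PQ} and \eqref{eq:sym},
\[
\ip{E_i^*u}{v}=(A_iw)(x)=k_i\sum_h\frac{(E_hw)(x)}{m_h}\,q_h(\theta_i^*),
\]
and the terms with $h>a+b$ vanish.
\end{proof}

\begin{lem}\label{lem:key}
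Let $0\ne v\in B_r$ and $Z=\{j:E_jv=0\}$. Then $|Z|\le 2r$. If $|Z|=2r$, then $Mv$ is $T$-invariant. The dual statement also holds.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $\|E_jv\|^2=m_jg(\theta_j)$ for a nonzero polynomial $g$ of degree at most $2r$. Hence $|Z|\le2r$.

Suppose $|Z|=2r$. Then $g$ is a nonzero scalar multiple of $\prod_{j\in Z}(z-\theta_j)$. Let $\Pi$ be the orthogonal projection onto $Mv=\operatorname{span}\{E_jv\}$. Given $u\in B_i$, write $\ip{u}{E_jv}=m_jf(\theta_j)$ with $\deg f\le i+r$. Since $f(\theta_j)=0$ for $j\in Z$, we have $f=pg$ with $\deg p\le i-r$ (and $p=0$ if $i<r$). For every $j$,
\[
\ip{u-p(A)v}{E_jv}=m_jf(\theta_j)-p(\theta_j)\,m_jg(\theta_j)=0 .
\]
Thus $\Pi u=p(A)v$, which lies in $B_i$ by Lemma~\ref{lem:basic}(a).

So $\Pi$ preserves every $B_i$. Being self-adjoint, it also preserves every $B_i\cap B_{i-1}^\perp=E_i^*V$, and therefore commutes with $A^*$. Its range $Mv$ is thus invariant under $A^*$ as well as under $A$. The same argument, using the dual of Lemma~\ref{lem:basic}, proves the dual statement.
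\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since $A$ and $A^*$ are self-adjoint, the orthogonal projection onto any $T$-invariant subspace commutes with $T$. The space $P$ is $T$-invariant: it equals $M\hat x$, and it is visibly preserved by each $E_i^*$.

\medskip\noindent\textbf{Step 1: reduction.}
Let $\psi$ be the orthogonal projection of $\chi$ onto $P^\perp$. Any element of $T$ that kills $\chi$ kills $\psi$. Also $E_0^*$ and $E_0$ kill $T\psi\subseteq P^\perp$, since $P$ contains $\hat x$ and the constants. Hence
\begin{equation}\label{eq:gap}
\psi\perp B_{\delta-1},\qquad \psi\perp B^*_{\delta^*-1}.
\end{equation}
Put $W_i=T\psi\cap V_{i,D-i}$. It suffices to prove that
\begin{equation}\label{eq:goal}
W_i=0\quad\text{whenever } i\le t\ \text{ or }\ i\ge D-t.
\end{equation}
Indeed, the projection onto $T\psi$ commutes with all $E_h$ and $E_h^*$, so it maps $V_{i,D-i}$ into $W_i$. If $W_i=0$, then $V_{i,D-i}\perp T\psi$. As $F\chi\in F\psi+P$, we get $F\chi\perp V_{i,D-i}\cap P^\perp$ for all $F\in T$.

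\medskip\noindent\textbf{Step 2: two extremal vectors.}
The matrix $A-\theta_{D-i}I$ maps $B_i$ into $B_{i+1}$ and $B^*_{D-i}$ into $B^*_{D-i-1}$. This and its dual give
\begin{equation}\label{eq:shift}
(A-\theta_{D-i}I)W_i\subseteq W_{i+1},\qquad (A^*-\theta_i^*I)W_i\subseteq W_{i-1}\qquad(0\le i\le D),
\end{equation}
where $W_{-1}=W_{D+1}=0$. So $W=\sum_iW_i$ is $T$-invariant. If $W=0$ we are done. Otherwise put
\[
a=\min\{i:E_i^*W\ne0\},\qquad b=\min\{j:E_jW\ne0\}.
\]
Both are positive, by Step 1. Since $W\cap B_{a-1}=W\cap B^*_{b-1}=0$,
\begin{equation}\label{eq:range}
W_i=0\quad\text{unless}\quad a\le i\le D-b.
\end{equation}
Hence $a+b\le D$ and $W\subseteq B_{D-b}\cap B^*_{D-a}$. Choose nonzero $v\in E_a^*W$ and $v^*\in E_bW$. Both lie in $W$, so
\[
E_jv=0\ \text{ unless } b\le j\le D-a,\qquad E_i^*v^*=0\ \text{ unless } a\le i\le D-b.
\]
Each of these ranges omits $a+b$ indices. As $v\in B_a$ and $v^*\in B_b^*$, Lemma~\ref{lem:key} gives
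\[
a+b\le2a,\qquad a+b\le 2b.
\]
Therefore $a=b$; call this number $r$. Equality holds in both applications of the lemma, so $Mv$ and $M^*v^*$ are $T$-invariant.

\medskip\noindent\textbf{Step 3: Vandermonde.}
By \eqref{eq:range}, claim \eqref{eq:goal} follows once we show $r>t$. Suppose $r\le t$, and suppose first that \eqref{eq:H} holds for this $r$. The numbers $c_j=\ip{E_jv}{\psi}=\ip{v}{E_j\psi}$ vanish outside
\[
S=\{r\le j\le D-r:E_j\chi\ne0\},
\]
and $|S|\le\delta-r$. For $0\le n<|S|$ we have $A^nv\in B_{r+n}\subseteq B_{\delta-1}$, so by \eqref{eq:gap}
\[
\sum_{j\in S}\theta_j^{\,n}c_j=\ip{A^nv}{\psi}=0 .
\]
The $\theta_j$ are distinct, so every $c_j$ is zero. That is, $\psi\perp Mv$. Since $Mv$ is $T$-invariant, it follows that $T\psi\perp Mv$. But the nonzero vector $v$ lies in both spaces, a contradiction.

If instead \eqref{eq:Hd} holds for $r$, the dual argument gives $T\psi\perp M^*v^*$, although $v^*$ lies in both spaces. Hence $r>t$. \qed

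\section{Consequences}

For completeness we derive the classical theorem and its nonlinear extension, following \cite[Examples 5.4 and 5.5]{Tan}. Take the Hamming scheme on $X=Q^D$, where $Q$ is an alphabet of size $q\ge2$ containing a symbol $0$, and let $x$ be the zero word. Here $B_j^*$ is spanned by the functions that depend on at most $j$ coordinates. If $Q=\mathbb F_q$ and $\chi$ is the indicator of a linear code $Y$, then $E_j\chi\ne0$ exactly when $Y^\perp$ has a word of weight $j$ \cite{D73}. Designs may have repeated blocks.

\begin{cor}
Let $Y\subseteq Q^D$ with $1<|Y|<q^D$. If the indicator $\chi$ of $Y$ satisfies the hypothesis of Theorem~\ref{thm:main}, then the supports of the words of any fixed weight in $Y$ form a $t$-design.

In particular, let $Y$ be linear, and let $\delta,\delta^*$ be the minimum weights of $Y,Y^\perp$. The conclusion holds if $Y^\perp$ has at most $\delta-t$ weights in $\{1,\dots,D-t\}$, or if $Y$ has at most $\delta^*-t$ weights in $\{1,\dots,D-t\}$.
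\end{cor}

\begin{proof}
For a set $L$ of $s$ coordinates, the indicator $\varphi_L$ of the words vanishing on $L$ lies in $V_{D-s,s}$. If $|L'|=s$ too, then $\varphi_L-\varphi_{L'}$ sums to zero on every sphere about $x$, so it lies in $P^\perp$. Apply Theorem~\ref{thm:main} with $F=E_k^*$. It shows that, for $|L|\le t$, the number $n(L)=\ip{E_k^*\chi}{\varphi_L}$ of weight-$k$ words of $Y$ vanishing on $L$ depends only on $|L|$. The number of weight-$k$ words of $Y$ whose support contains a given $t$-set $R$ is $\sum_{L\subseteq R}(-1)^{|L|}n(L)$, and so is independent of $R$.

For the linear case, note that for $1\le r\le t$ the set $\{r,\dots,D-r\}$ has at most $t-r$ elements outside $\{1,\dots,D-t\}$. The two classical conditions therefore imply \eqref{eq:H} and \eqref{eq:Hd} respectively.
\end{proof}

The argument also reproves Terwilliger's theorem \cite{Nuc} that every irreducible $T$-submodule $U$ of the nucleus $\sum_iV_{i,D-i}$ is thin. The projection onto $U$ maps $V_{i,D-i}$ into $U\cap V_{i,D-i}$, so these intersections are not all zero. Run Step 2 with $U$ in place of $T\psi$, now allowing $a$ and $b$ to be zero. Irreducibility gives $U=Mv=M^*v^*$, so every $E_jU$ and every $E_i^*U$ has dimension at most one.

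\end{document}
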